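\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mm}{\mathbf{m}}

\begin{document}

\title{Phase transitions in TGFT without symmetry breaking:\\ Exact large-volume limit of the cyclic-melonic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Functional renormalization group calculations indicate that tensorial group field theory with cyclic-melonic interactions acquires a broken phase at infinite volume, with critical behaviour close to that of $\mathrm{O}(N)$ models. These calculations rely on a truncation and on an expansion around constant or vanishing fields. Here we dispense with both. We consider a complex field on $\mathrm{U}(1)^r$, $r\ge3$, with a kinetic term of order $2\zeta$, a fixed momentum cutoff and any uniformly convex polynomial cyclic-melonic potential. We prove that the large-volume limit exists for every bare mass and is given by the unique solution of the closed melonic equation. Its phase structure is not that of an $\mathrm{O}(N)$ model. At every rank $r\ge4$ the global $\mathrm{U}(1)$ symmetry remains unbroken. For $r\le4\zeta+1$, which includes ranks four and five of the Laplacian theory, the correlation length is bounded uniformly in the bare mass and the free energy is analytic. For $r>4\zeta+1$ the weakly coupled quartic theory has a mean-field critical point. For $\zeta=1/2$, $r\ge4$ and for $\zeta=1$, $r\ge9$ we show that this point borders an extended gapless phase without condensate, whose anomalous dimension is exactly $\eta=4\zeta+1-r$.
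\end{abstract}

\section{Introduction}

Group field theories and tensor models generate sums over discrete geometries as the Feynman expansion of a field with several arguments \cite{Oriti,GurauBook}. A smooth spacetime has to appear in them as a collective state of many building blocks, and a widely used proposal takes this state to be a condensate of the field \cite{GielenSindoni}. It is therefore a basic question which phases such a theory has, and whether the field acquires an expectation value in any of them.

For tensorial group field theory (TGFT) the question has mostly been studied with the functional renormalization group (FRG) \cite{BBO,BMO,CL}. Pithis and Th\"urigen \cite{PT,PTletter} derived the flow of a cyclic-melonic potential of arbitrary order on $\mathrm{U}(1)^r$ by projecting onto constant fields. At finite volume they found that the symmetry is always restored. At infinite volume they obtained modified $\mathrm{O}(N)$ equations in $r-1$ dimensions. For the Laplacian these predict a transition to a broken phase, of mean-field type for $r>5$ and of Wilson--Fisher type for $r=4$ in the local-potential approximation. With a running anomalous dimension there is also a candidate fixed point at $r=5$, whose convergence remained open. The analysis has since been extended to additional local variables \cite{BPT} and to colour-dependent couplings \cite{JT}. In the latter work it is again the colour-symmetric fixed point which separates a broken from an unbroken phase.

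There have been reasons for doubt. Lahoche and Ousmane Samary found that non-Gaussian fixed points of just-renormalizable melonic models conflict with the Ward identities, within truncations \cite{LS} and at large rank \cite{LSrank}. Dekhil, Jercher, Oriti and Pithis observed that some modes have negative effective mass around the constant background \cite{DJOP}. Neither observation determines the phase diagram of the functional integral.

An alternative to the FRG is the closed equation for the melonic two-point function \cite{Samary,SPVW,PPTW}. It has been solved for a single quartic interaction at rank three \cite{Pascalie}, and a version with closure constraint is known to have a unique solution at small coupling \cite{LOR}. A tensor model with a different, factorized covariance was solved at large $N$ in \cite{BG}. Constructive results cover the large-$N$ limit of the invariant quartic model around weak coupling \cite{Gurau} and the ultraviolet limit at fixed volume \cite{RV,CF}. We know of no earlier result which controls the large-volume limit of TGFT at negative bare mass, where the broken phase is expected.

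In this work we obtain such control at all masses and couplings. The closed equation itself is known. What is new is the proof that it describes the functional integral non-perturbatively, and the determination of its infrared behaviour. The first step uses two classical tools, the Gaussian variational bound \cite{Feynman} and Klein's trace inequality \cite{Carlen}. The second uses a scaling argument modelled on Pohozaev's identity for semilinear elliptic equations \cite{Pohozaev}.

As a result, the symmetry restoration found in \cite{PT} at finite volume persists at infinite volume for all $r\ge4$. Unlike in the Mermin--Wagner theorem \cite{MW}, there is no dimension above which it fails. Up to and including the critical rank there is no transition at all. Above it there is a critical point, and at sufficiently high rank the place of the broken phase is taken by a gapless phase with an anomalous power law.

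Section~\ref{sec:model} defines the model and states its large-volume limit. Section~\ref{sec:results} derives the phase structure. Section~\ref{sec:conclusion} summarizes the results and says what remains open. The longer proofs are given in Appendices~\ref{app:closed}--\ref{app:scaling}.

\section{Closed equation for TGFT with cyclic-melonic potential}\label{sec:model}

\subsection{The model}

Let $r\ge3$ and $0<\zeta\le1$, and put
\begin{equation}
d=r-1,\qquad \alpha=d-2\zeta\ge0,\qquad \kappa(p)=p^{2\zeta}.
\end{equation}
We take a complex field on $\mathrm{U}(1)^r$, each circle having volume $a$, and measure momenta in units of a fixed cutoff $\Lambda$. The Fourier modes $\varphi_j$ are labelled by $j\in\{-N,\dots,N\}^r$ with $N=a\Lambda$, so that $N\to\infty$ is the large-volume limit. With $n=2N+1$ the action is
\begin{equation}\label{action}
S[\varphi]=\sum_j\Big(\mu+\sum_{c=1}^r\kappa(|j_c|/N)\Big)|\varphi_j|^2+n^d\sum_{c=1}^r\Tr V(M_c).
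\end{equation}
Here $M_c$ is the open melon of colour $c$. It is the non-negative $n\times n$ matrix obtained by contracting all other indices, for instance
\begin{equation}
(M_1)_{ik}=n^{-d}\sum_{l\in\{-N,\dots,N\}^d}\varphi_{il}\,\bar\varphi_{kl}.
\end{equation}
The coupling of $(\bar\varphi\varphi)^k$ thus scales as $a^{(1-k)d}$, which is the large-volume scaling of \cite{PT}.

Throughout, $\mu\in\mathbb{R}$ is arbitrary and $V$ is a real polynomial with
\begin{equation}\label{convex}
V(0)=V'(0)=0,\qquad V''\ge\lambda>0\quad\text{on }[0,\infty).
\end{equation}
This includes every potential with a positive quartic coupling and non-negative higher couplings. By the \emph{quartic theory} we mean $V(m)=\lambda m^2/2$. We write $Z_N=\int e^{-S}\prod_j\dd^2\varphi_j/\pi$ and denote expectation values by $\langle\cdot\rangle$. Positive constants $c,C$ do not depend on $N$ or on momenta.

\subsection{The closed equation}

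Let $\sigma$ be either Lebesgue measure on $[0,1]$ or the law $\sigma_N$ of $|i|/N$ for $i$ uniform in $\{-N,\dots,N\}$. In both cases $\sigma([0,p])\ge p/3$. The closed equation for the dressed one-colour dispersion $\eps$ is
\begin{equation}\label{closed}
\boxed{\;\eps(p)=\kappa(p)+\frac{\mu}{r}+V'(m(p)),\quad
m(p)=\int G(p,q)\,\sigma^{\otimes d}(\dd q),\quad
G(p_1,\dots,p_r)=\frac{1}{\sum_c\eps(p_c)}\;}
\end{equation}
A \emph{solution} is a continuous function $\eps\ge0$ on the support of $\sigma$ for which $m$ is finite and \eqref{closed} holds at every point.

It is convenient to use $x=\eps(p)$ as the variable. Let $e_1,\dots,e_r$ be independent copies of $\eps(p)$ with $p$ distributed according to $\sigma$. We write $F$ for their distribution function, $\E$ for the average over them, and $Y=e_2+\dots+e_r$. For $x\ge\min\eps$ define
\begin{equation}
h(x)=\E\frac1{x+Y},\qquad T(x)=x-\frac\mu r-V'(h(x)).
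\end{equation}
Then \eqref{closed} reads $T(\eps(p))=\kappa(p)$. Since $h$ decreases and $V'$ increases, $T(x)-x$ increases. Hence $\eps$ is strictly increasing and
\begin{equation}\label{equicont}
|\eps(p)-\eps(q)|\le|\kappa(p)-\kappa(q)|.
\end{equation}
We abbreviate $x_p=\eps(p)$, so that $\eps$ ranges from $x_0$ to $x_1$. For Lebesgue measure, $F(x_p)=p$ and $F=\min\{1,T^{1/2\zeta}\}$ on $[x_0,\infty)$.

Subtracting $T(x_0)=0$ and using \eqref{convex}, we get for $x>x_0$
\begin{equation}\label{key}
T(x)\ge(x-x_0)\big(1+\lambda B(x)\big),\qquad B(x)=\E\frac1{(x_0+Y)(x+Y)},
\end{equation}
with equality in the quartic theory. Moreover $x_0+Y\le x+Y\le r\max\{x,e_2,\dots,e_r\}$, and the maximum of $e_2,\dots,e_r$ has distribution function $F^d$. Therefore
\begin{equation}\label{Blower}
B(x)\ge\frac2{r^2}\int_x^\infty\frac{F(y)^d}{y^3}\,\dd y\ge\frac{F(x)^d}{r^2x^2}.
\end{equation}
These two inequalities say that the interaction flattens the dispersion, and that it does so more strongly the more soft modes there are.

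\subsection{The large-volume limit}

In Appendix~\ref{app:closed} we prove that \eqref{closed} has a solution $\eps_N$ for each $\sigma_N$ and exactly one solution $\eps$ for Lebesgue measure, and that $\eps_N\to\eps$.

Let $G_j=1/\sum_c\eps_N(|j_c|/N)$, and let $\mm$ be the diagonal matrix with entries $m_N(|i|/N)$. The closed equation allows us to rewrite the action exactly as
\begin{equation}\label{split}
S=\sum_j\frac{|\varphi_j|^2}{G_j}+r\,n^d\Tr\big[V(\mm)-\mm V'(\mm)\big]+W,
\end{equation}
where
\begin{equation}\label{W}
W=n^d\sum_c\Tr\big[V(M_c)-V(\mm)-V'(\mm)(M_c-\mm)\big].
\end{equation}
Convexity of $V$ makes $W$ non-negative. Its Gaussian average is $O(n^d)$, whereas the action is of order $n^{d+1}$. No expansion in $W$ is needed to exploit these two facts.

To state the outcome, let $\pi_N(p)=\min\{q\in[0,1]:\sigma_N([0,q])\ge p\}$. This map sends Lebesgue measure to $\sigma_N$ and satisfies $|\pi_N(p)-p|\le1/N$. Let $\cG_j=\langle|\varphi_j|^2\rangle$ be the exact two-point function, and let $\cG_N(p_1,\dots,p_r)$ be its value at $j_c=N\pi_N(p_c)$. In Appendix~\ref{app:gauss} we prove that for all $r\ge3$, all $\mu$ and all $V$ obeying \eqref{convex},
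\begin{equation}\label{limit}
\boxed{\;\begin{gathered}
f(\mu):=-\lim_{N\to\infty}\frac{\log Z_N}{n^r}=-\int_{[0,1]^r}\log G+r\int_0^1\big[V(m)-mV'(m)\big]\dd p,\\
\cG_N\to G\quad\text{in }L^1([0,1]^r).
\end{gathered}\;}
\end{equation}
Here $G$ and $m$ belong to the solution for Lebesgue measure, to which we refer from now on. The functions $\eps$ and $f$ are real-analytic in $\mu$ wherever $x_0>0$ (Appendix~\ref{app:closed}).

\section{Results: Phase structure of the cyclic-melonic theory}\label{sec:results}

We describe the phases by the gap $g$ and the correlation length $\xi$,
\begin{equation}
g=\frac1{G(0)}=rx_0,\qquad \xi^{-1}=\sup\{p\in[0,1]:\eps(p)\le2x_0\}.
\end{equation}
Thus $\xi^{-1}$ is the half-width of $G(p,\dots,p)$, and $\xi=\infty$ exactly when $g=0$.

\subsection{Absence of symmetry breaking}

In the broken phase of \cite{PT} the constant mode sits at a non-zero minimum of the potential, so that $|\varphi_0|^2$ is of order $n^d$. To test for this, add the term $-2Jn^{d/2}\operatorname{Re}\varphi_0$ to the action. For all $r\ge4$, all $\mu$ and all $V$ obeying \eqref{convex}, we prove in Appendix~\ref{app:gauss} that
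\begin{equation}\label{nossb}
\boxed{\;\lim_{N\to\infty}n^{-d}\max_j\langle|\varphi_j|^2\rangle=0,\qquad
\lim_{J\downarrow0}\limsup_{N\to\infty}n^{-d/2}\big|\langle\varphi_0\rangle_J\big|=0.\;}
\end{equation}
This holds also at gapless points. The matrix $\langle\varphi_j\bar\varphi_l\rangle$ is diagonal, because $S$ is invariant under a separate phase rotation for each value of each index. So the first statement also excludes condensation in any non-constant state.

The mechanism is already visible in the classical action. A constant configuration $|\varphi_0|^2=\rho n^d>0$ is stationary if $\mu+rV'(\rho)=0$, which requires $\mu<0$. A mode with all $j_c\ne0$ does not interact with this background. Its quadratic coefficient is $\mu+\sum_c\kappa(|j_c|/N)$, which is negative for small momenta, in line with the negative masses noted in \cite{DJOP}. The constant configuration is therefore a saddle.

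The exact solution shows where the weight goes instead. In the quartic theory $\eps-\lambda m=\kappa+\mu/r$ and $0\le\eps m\le1$. The smaller of $\eps$ and $\lambda m$ is thus at most $\sqrt\lambda$, which gives
\begin{equation}
0\le\lambda m(p)-\big(-\mu/r-\kappa(p)\big)_+\le\sqrt\lambda .
\end{equation}
At weak coupling and negative $\mu$ the field fills the whole momentum window $\kappa(p)<|\mu|/r$.

\subsection{Mass gap up to the critical rank}

We now prove that for every $V$ obeying \eqref{convex} and \emph{every} $\mu\in\mathbb{R}$,
\begin{equation}\label{gap}
\boxed{\;\begin{aligned}
\xi^{4\zeta-d}&\le\max\{1,\;r^2/\lambda\}&&\text{if }r<4\zeta+1,\\
\xi^{2\zeta}&\le\max\{1,\;(4r^2/\lambda)\,e^{2r^2/\lambda}\}&&\text{if }r=4\zeta+1,\\
\xi&=1&&\text{at any rank, if }\lambda>r^2.
\end{aligned}\;}
\end{equation}

Suppose that $\xi>1$ and take $p\in(\xi^{-1},1]$. Then $x_p>2x_0$, and \eqref{key} and \eqref{Blower} give
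\begin{equation}\label{amgm}
p^{2\zeta}\ge\frac{x_p}2+\frac{\lambda p^d}{2r^2x_p}\ge\frac{\sqrt\lambda}{r}\,p^{d/2}.
\end{equation}
Hence $p^{4\zeta-d}\ge\lambda/r^2$. Letting $p\downarrow\xi^{-1}$ proves the first line of \eqref{gap}, and setting $p=1$ proves the third.

For $d=4\zeta$ we have $F^d=T^2$ on $[x_0,x_1]$. Define
\begin{equation}
A(x)=1+\frac{2\lambda}{r^2}\int_x^{x_1}\frac{T(y)^2}{y^3}\,\dd y .
\end{equation}
On $(2x_0,x_1]$, \eqref{key} and the first inequality in \eqref{Blower} give $T(x)\ge xA(x)/2$. Consequently
\begin{equation}
x\frac{\dd}{\dd x}\frac1A=\frac{2\lambda}{r^2}\frac{T^2}{x^2A^2}\ge\frac{\lambda}{2r^2}.
\end{equation}
Since $0<1/A\le1$, integration yields $x_p\ge x_1e^{-2r^2/\lambda}$. By \eqref{amgm} we also have $x_1\ge\lambda/(2r^2)$ and $p^{2\zeta}\ge x_p/2$. Together these prove the second line.

In all three cases the gap is positive for every $\mu$, so the free energy is analytic on the whole real axis. For the Laplacian this covers $r=3,4,5$, and for $\zeta=1/2$ it covers $r=3$. At $r=4$, $\zeta=1$, for example, $\xi\le\max\{1,16/\lambda\}$ however the mass is tuned. Thus neither the Wilson--Fisher type point at rank four nor the candidate at rank five \cite{PT,JT} governs a transition of a theory in our class.

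\subsection{Above the critical rank}

For the rest of this section we consider the quartic theory with $r>4\zeta+1$.

\subsubsection{The critical point}\label{sec:critical}

The integral $I=\int_{[0,1]^d}(\sum_i\kappa(q_i))^{-2}\,\dd q$ is now finite. We show that for $\lambda\le1/(16rI)$ there is a $\mu_c<0$, of order $\lambda$, such that for all $\mu\ge\mu_c$
\begin{equation}\label{meanfield}
\boxed{\;\tfrac23(\mu-\mu_c)\le g\le2(\mu-\mu_c),\qquad \tfrac12\kappa\le\eps-x_0\le\kappa.\;}
\end{equation}
The exponents from above are therefore $\gamma=1$ and $\nu=1/(2\zeta)$, and $\eta=0$ at $\mu_c$.

Fix $g\ge0$. On the continuous functions $u$ with $\kappa/2\le u\le\kappa$ consider the map
\begin{equation}
(\Psi_gu)(p)=\kappa(p)-\lambda\int\Big[\frac1{g+U}-\frac1{g+u(p)+U}\Big]\dd q,\qquad U=\sum_{i=1}^du(q_i).
\end{equation}
Because $\int U^{-2}\le4I$, the integral lies between $0$ and $4I\kappa(p)$. So $\Psi_g$ preserves this set of functions.

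Under changes $\delta g$ and $\delta u$, the integral of each fraction changes by at most $4I(|\delta g|+r\|\delta u\|_\infty)$. This gives
\begin{equation}
\|\delta(\Psi_gu)\|_\infty\le\frac{|\delta g|}{2r}+\frac12\|\delta u\|_\infty .
\end{equation}
Hence there is a unique fixed point $u_g$, and $\|\delta u_g\|_\infty\le|\delta g|/r$. The function $\eps=g/r+u_g$ solves \eqref{closed} for the mass
\begin{equation}
\mu(g)=g-r\lambda\int\frac{\dd q}{g+U},
\end{equation}
and the same estimates give $|\delta\mu-\delta g|\le|\delta g|/2$. Thus $g\mapsto\mu(g)$ maps $[0,\infty)$ increasingly onto $[\mu_c,\infty)$ with $\mu_c=\mu(0)$. Uniqueness of the solution now proves \eqref{meanfield}.

Conversely, if a solution satisfies $\kappa/2\le\eps-x_0\le\kappa$, then $\eps-x_0$ is the fixed point for $g=rx_0$, and so $\mu\ge\mu_c$.

\subsubsection{A scaling inequality and the gapless phase}

Assume in addition that $1/2\le\zeta\le1$ and $r\ge8\zeta$, and put
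\begin{equation}
s=\frac1{2\zeta}\le1,\qquad\tau=\frac{8\zeta}r\le1 .
\end{equation}
In the quartic theory $T$ is concave, with decreasing derivative
\begin{equation}
z(x)=T'(x)=1+\lambda\,\E(x+Y)^{-2}.
\end{equation}
We write $z_p=z(x_p)=\kappa'(p)/\eps'(p)$. We claim that for all $\mu$, all $\lambda>0$ and $0<p<1$,
\begin{equation}\label{poho}
\boxed{\;4p\,z_p\ge\omega+(1-\tau)\int_p^1(z_q-1)\,\dd q,\qquad\omega:=1-(x_1-x_0)z_1^2.\;}
\end{equation}

To prove this, consider $H(x)=\frac s2(x-x_0)z^2T^{s-1}\ge0$ on $(x_0,x_1]$. There $\dd F=sT^{s-1}z\,\dd x$, so that
\begin{equation}\label{dH}
\frac{\dd H}{\dd F}=(x-x_0)z'+\frac z2\Big[1-(1-s)\frac{(x-x_0)z}{T}\Big]\ge xz'+\frac s2z.
\end{equation}
The inequality uses $z'<0$ and the concavity bound $(x-x_0)z\le T$.

The term $xz'$ is controlled by the permutation symmetry of the colours. With $X=e_1+Y$ and $x=x_p$,
\begin{align}
-\int_x^{x_1}yz'(y)\,\dd F(y)&=2\lambda\,\E\big[e_1X^{-3};\,e_1>x\big]
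=\frac{2\lambda}r\,\E\Big[X^{-3}\sum_ce_c\mathbf 1_{e_c>x}\Big]\nonumber\\
&\le\frac{2\lambda}r\Big(\E\big[X^{-2};\,e_1>x\big]+\E\big[X^{-2};\,e_1\le x<Y\big]\Big)\nonumber\\
&\le\frac2r\Big(\int_p^1(z_q-1)\,\dd q+4p(z_p-1)\Big).\label{sym}
\end{align}
In the last step we used that $X\ge(x+Y)/2$ when $Y>x$. Now integrate \eqref{dH} from $x_p$ to $x_1$, drop $H(x_p)\ge0$, and insert $H(x_1)=\frac s2(1-\omega)$ and \eqref{sym}. After multiplying by $2/s$ we find
\begin{equation}
1-\omega\ge1-p+(1-\tau)\int_p^1(z_q-1)\,\dd q-4\tau p(z_p-1).
\end{equation}
Since $p+4\tau p(z_p-1)\le4pz_p$, this proves \eqref{poho}.

Suppose now that $\omega>0$. Then $z_p\ge\omega/(4p)$ is unbounded. As $z\le1+\lambda/x_0^2$, this forces $x_0=0$. The concavity bound $xz\le T$ then gives
\begin{equation}\label{upper}
\eps(p)\le\frac4\omega\,p^{2\zeta+1}.
\end{equation}

The sign of $\omega$ depends only on the dispersion at the cutoff, where it is easy to estimate. Let $b=1+\mu/r>0$. From $x_1=b+\lambda h(x_1)$ and $0\le h(x_1)\le1/x_1$ we get
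\begin{equation}\label{edge}
b\le x_1\le b+\lambda/b,\qquad z_1\le1+\lambda/b^2 .
\end{equation}
Hence $1-\omega\le b(1+\lambda/b^2)^3$, and we obtain an explicit open region of gapless theories:
\begin{equation}\label{region}
\boxed{\;g=0\quad\text{if}\quad-r<\mu<0\quad\text{and}\quad0<\lambda<b^{5/3}-b^2.\;}
\end{equation}
No parameter has to be tuned to make the correlation length infinite, although by \eqref{nossb} no condensate is present.

\subsubsection{Anomalous dimension}

At any gapless point, \eqref{key} and \eqref{Blower} give $p^{2\zeta}\ge\lambda p^d/(r^2x_p)$, that is
\begin{equation}\label{lower}
\eps(p)\ge\frac{\lambda}{r^2}\,p^{\alpha}.
\end{equation}
In Appendix~\ref{app:scaling} we prove that this power is attained and that the gapless phase extends up to $\mu_c$. The precise statement is as follows. Let $1/2\le\zeta\le1$, and let either $r>8\zeta$ or $(r,\zeta)=(4,1/2)$. Then there is a $\lambda_0(r,\zeta)>0$ such that for $0<\lambda\le\lambda_0$ and all $\mu\in[-r/2,\mu_c)$,
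\begin{equation}\label{eta}
\boxed{\;\frac{c}{|p|^{2\zeta-\eta}}\le G(p)\le\frac{C}{|p|^{2\zeta-\eta}}\quad\text{on }[0,1]^r\setminus\{0\},\qquad\eta=4\zeta+1-r.\;}
\end{equation}
The constants may depend on $\mu$ and $\lambda$. Together with \eqref{meanfield}, this determines both sides of the transition. The anomalous dimension vanishes at $\mu_c$ and is a negative constant on the whole interval below it.

For $\zeta=1/2$ the result covers every rank above the critical one. At $r=4$ it gives $\eta=-1$. For comparison, the second non-Gaussian fixed point of \cite[Table~4]{PT} has $\eta\approx-0.83$ in this case. That fixed point has two weakly relevant directions in the truncation, whereas the exact scaling law holds on an open set of parameters.

\section{Conclusion and discussion}\label{sec:conclusion}

We have constructed the large-volume limit of the free energy and the two-point function of cyclic-melonic TGFT with a uniformly convex potential, and analysed it without truncation. The results are:

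(1) For $r\ge3$ and all masses and couplings, the limit is given by the unique solution of the closed melonic equation, Eq.~\eqref{limit}.

(2) For $r\ge4$ the global $\mathrm{U}(1)$ symmetry is never broken, Eq.~\eqref{nossb}. Decompactifying $\mathrm{U}(1)$ does not produce a condensate in this class of theories.

(3) For $r\le4\zeta+1$ the correlation length is bounded uniformly in $\mu$ and there is no transition, Eq.~\eqref{gap}. For convex potentials this answers in the negative the question, raised in \cite{PT}, of transitions at the critical rank and below.

(4) For $r>4\zeta+1$ the weakly coupled quartic theory has a critical point with mean-field exponents, Eq.~\eqref{meanfield}, as the FRG predicts. There is none for $\lambda>r^2$.

(5) For $\zeta\ge1/2$ and $r\ge8\zeta$ the quartic theory has an extended gapless phase, Eq.~\eqref{region}. For $r>8\zeta$ and for $(r,\zeta)=(4,1/2)$, at weak coupling, this phase begins at the critical point and has $\eta=4\zeta+1-r$, Eq.~\eqref{eta}.

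Several cases are not settled. For the Laplacian at $r=6,7$ we have established the critical point and the absence of a condensate, but not whether the gap reopens below $\mu_c$. At $r=8$ the gapless phase exists, but for its exponent we only have the bounds \eqref{upper} and \eqref{lower}. At $r=3$ we have not proved \eqref{nossb}; there \eqref{limit} only excludes that a finite fraction of $\sum_j\cG_j$ sits in $o(n^r)$ modes. We have also not determined the singularity of the free energy at $\mu_c$.

Convexity is essential for our proofs, so fixed points that can only be reached from non-convex potentials are not excluded. We have used a box cutoff and have not removed it. Nor do the results cover disconnected or non-melonic interactions, closure constraints, or curved non-compact groups.

The decomposition \eqref{split} also makes sense for theories with additional local variables \cite{BPT}, and it would be natural to examine them next. More generally, the results suggest looking for collective phases of TGFT in the two-point function as well as in the expectation value of the field.

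\appendix

\section{Solutions of the closed equation}\label{app:closed}

\subsubsection*{Existence at finite volume}

For a positive array $(G_j)$ put $m_{c,i}=n^{-d}\sum_{j:\,j_c=i}G_j$ and consider
\begin{equation}
n^{-r}\sum_j\Big[\Big(\mu+\sum_c\kappa(|j_c|/N)\Big)G_j-\log G_j\Big]+n^{-1}\sum_{c,i}V(m_{c,i}).
\end{equation}
This function is strictly convex. It tends to $+\infty$ at the boundary and, since $V(m)\ge\lambda m^2/2$, at infinity. Its unique minimizer is invariant under permutations of the colours and under each reflection $j_c\to-j_c$. The stationarity condition is then \eqref{closed} for $\sigma_N$, and $\eps_N>0$ because $G_{i\dots i}>0$.

\subsubsection*{Bounds uniform in the volume}

Take any solution, for either choice of $\sigma$. Since $0\le Y\le dx_1$, we have $1/r\le x_1m(1)\le1$. Together with $x_1\ge1+\mu/r+\lambda m(1)$ this gives $m(1)\le C$, and hence $c\le x_1\le C$. Subtracting \eqref{closed} at $p=0$ from \eqref{closed} at $p=1$ gives $\lambda(m(0)-m(1))\le1$. Thus $\eps\le C$ and $m\le C$ everywhere.

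For $x>0$ in $[2x_0,x_1]$ we have $F(x)=\sigma([0,T(x)^{1/2\zeta}])\ge T(x)^{1/2\zeta}/3$. By \eqref{key} and \eqref{Blower},
\begin{equation}
(3F(x))^{2\zeta}\ge T(x)\ge\frac{\lambda F(x)^d}{2r^2x},\qquad\text{so that}\qquad x\ge cF(x)^\alpha .
\end{equation}
If $2\eps(p)\le x_1$, apply this with $x=2\eps(p)$. Otherwise $\eps(p)>x_1/2\ge c$. In both cases $\eps(p)\ge c\,\sigma([0,p])^\alpha$ wherever $\sigma([0,p])>0$. In particular,
\begin{equation}\label{IR}
\eps_N(\pi_N(p))\ge c\,p^\alpha,\qquad G_j\le C\Big(\frac{N}{1+|j|_\infty}\Big)^{\alpha}.
\end{equation}

\subsubsection*{The limit and its uniqueness}

By \eqref{equicont} and the Arzel\`a--Ascoli argument, every subsequence of $\eps_N\circ\pi_N$ has a further subsequence converging uniformly to a continuous function. By \eqref{IR} the integrand defining $m_N$ is dominated by $C|q|_\infty^{-\alpha}$, which is integrable on $[0,1]^d$ because $\alpha<d$. So the limit solves \eqref{closed} at every $p\in[0,1]$.

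Let $\delta$ denote the difference between two solutions, possibly with different masses. By symmetry,
\begin{equation}\label{mono}
\int_0^1\delta\eps\,\delta m\,\dd p=\frac1r\int_{[0,1]^r}\delta(1/G)\,\delta G\le0 .
\end{equation}
For equal masses the left side equals $\int\delta V'(m)\,\delta m\ge\lambda\int(\delta m)^2$. Hence the solution is unique and the whole sequence converges. By the same domination, the step functions built from $G_j$ converge to $G$ in $L^1([0,1]^r)$, and their logarithms converge to $\log G$ in $L^1$.

\subsubsection*{Analyticity}

On strictly positive functions in $C[0,1]$, the map $(\eps,\mu)\mapsto\eps-\kappa-\mu/r-V'(m)$ is real-analytic. Its derivative in $\eps$ is
\begin{equation}
v\mapsto v(p)+V''(m(p))\int G(p,q)^2\Big(v(p)+\sum_{i=1}^dv(q_i)\Big)\dd q .
\end{equation}
This is an invertible multiplication operator plus a compact operator. If it annihilates $v$, then multiplying by $v/V''(m)$ and integrating gives
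\begin{equation}
\int_0^1\frac{v^2}{V''(m)}+\frac1r\int_{[0,1]^r}G^2\Big(\sum_cv(p_c)\Big)^2=0,
\end{equation}
so $v=0$. The derivative is therefore invertible. By the implicit function theorem and uniqueness, $\eps$ is analytic in $\mu$ wherever $x_0>0$. By \eqref{limit}, so is $f$.

\section{Comparison with the Gaussian measure}\label{app:gauss}

\subsubsection*{Size of the remainder}

Let $\langle\cdot\rangle_0$ be the centred complex Gaussian measure with covariance $G_j$. Then $\langle M_c\rangle_0=\mm$. Put $D_c=\Tr(M_c-\mm)^2$.

Expanding in orthonormal eigenvectors $|u\rangle$ of $M_c$ and $|v\rangle$ of $\mm$, with eigenvalues $u$ and $v$, the trace in \eqref{W} becomes
\begin{equation}
\sum_{u,v}|\langle u|v\rangle|^2\big[V(u)-V(v)-V'(v)(u-v)\big],\qquad\text{while}\qquad D_c=\sum_{u,v}|\langle u|v\rangle|^2(u-v)^2 .
\end{equation}
Here $0\le v\le C$ and $0\le u\le C+\sqrt{D_c}$. With $K=\deg V$, Taylor's theorem gives
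\begin{equation}\label{Wbounds}
\frac\lambda2\sum_cD_c\le n^{-d}W\le C\sum_c\big(D_c+D_c^{K/2}\big).
\end{equation}

By Wick's theorem,
\begin{equation}
\langle D_c\rangle_0=\sum_{l\in\{-N,\dots,N\}^d}\Big(n^{-d}\sum_iG_{il}\Big)^2 .
\end{equation}
Let $\theta=\min\{2\zeta,1/4\}$. From \eqref{IR} and $1+|j|_\infty\le2N$ we obtain
\begin{equation}\label{single}
n^{-d}G_j\le CN^{-\theta}(1+|j|_\infty)^{\theta-d}.
\end{equation}
The inner sum is thus at most $CN^{-\theta}(1+|l|_\infty)^{1+\theta-d}$, and
\begin{equation}
\langle D_c\rangle_0\le CN^{-2\theta}\sum_{k=1}^{N+1}k^{1+2\theta-d}.
\end{equation}
This is bounded for $d=2$ and is $O(N^{-2\theta})$ for $d\ge3$.

We now use a standard consequence of Gaussian hypercontractivity \cite{Janson}. For a polynomial $P$ of degree at most four in jointly Gaussian variables and $1\le q<\infty$, one has $\|P\|_q\le C_q\|P\|_1$, with $C_q$ independent of the number of variables. Applying this to $D_c$ in \eqref{Wbounds} gives
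\begin{equation}\label{wN}
w_N:=n^{-d}\langle W\rangle_0=O(1)\quad\text{for }r=3,\qquad w_N\to0\quad\text{for }r\ge4 .
\end{equation}

\subsubsection*{Free energy and two-point function}

By $W\ge0$ and Jensen's inequality, $e^{-n^dw_N}\le\langle e^{-W}\rangle_0\le1$. With \eqref{split} and \eqref{wN} this proves the formula for $f$ in \eqref{limit}. It also gives, for every $O\ge0$,
\begin{equation}\label{compare}
\langle O\rangle\le e^{n^dw_N}\langle Oe^{-W}\rangle_0\le e^{n^dw_N}\langle O\rangle_0 .
\end{equation}
Since $W$ and $e^{-W}$ are negatively correlated, $\langle W\rangle\le\langle W\rangle_0$. Hence $\langle D_1\rangle\le2w_N/\lambda$. Keeping only the diagonal entries of $M_1-\mm$, we get
\begin{equation}\label{rows}
\sum_i\Big(n^{-d}\sum_{j:\,j_1=i}(\cG_j-G_j)\Big)^2\le\frac{2w_N}\lambda .
\end{equation}

For $t>0$ let $\psi_t(y)=y-t^{-1}\log(1+ty)$. This function increases in $y$ and lies between $0$ and $y$. By \eqref{IR}, for every $i$ and $N$,
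\begin{equation}
n^{-d}\sum_{j:\,j_1=i}\psi_t(G_j)\le R(t):=\int_{[0,1]^d}\psi_t\big(C|q|_\infty^{-\alpha}\big)\,\dd q,
\end{equation}
and $R(t)\to0$ as $t\downarrow0$ by dominated convergence.

For any set $\mathcal A$ of modes, apply Jensen's inequality and \eqref{compare} to $O=\exp(-t\sum_{\mathcal A}|\varphi_j|^2)$. This gives
\begin{equation}
\sum_{j\in\mathcal A}(G_j-\cG_j)\le\sum_{j\in\mathcal A}\psi_t(G_j)+\frac{n^dw_N}t .
\end{equation}
Choose $\mathcal A$ to be the set where $\cG_j<G_j$, either in the whole lattice or in one slice $j_1=i$. Using $|y|=y+2(-y)_+$ and \eqref{rows}, we obtain respectively
\begin{align}
n^{-r}\sum_j|\cG_j-G_j|&\le\sqrt{\frac{2w_N}{\lambda n}}+2R(t)+\frac{2w_N}{nt},\\
n^{-d}\sum_{j:\,j_1=i}|\cG_j-G_j|&\le\sqrt{\frac{2w_N}{\lambda}}+2R(t)+\frac{2w_N}{t}.
\end{align}
Let $N\to\infty$ and then $t\downarrow0$. The first bound completes the proof of \eqref{limit}, since $\cG_j$ is even in each index. For $r\ge4$ the second bound and \eqref{single} give the first statement in \eqref{nossb}.

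\subsubsection*{The order parameter}

Let $r\ge4$. Keeping a single matrix entry in \eqref{Wbounds} and using $\lambda y^2/2\ge ty-t^2/(2\lambda)$, we have
\begin{equation}
W\ge t\sum_{j:\,j_1=0}\big(|\varphi_j|^2-G_j\big)-\frac{n^dt^2}{2\lambda}.
\end{equation}
Insert this into the first inequality of \eqref{compare} with $O=e^{t|\varphi_0|^2}$. The term $t|\varphi_0|^2$ cancels, and the remaining Gaussian integral gives
\begin{equation}
n^{-d}\log\big\langle e^{t|\varphi_0|^2}\big\rangle\le w_N+\frac{t^2}{2\lambda}+t\,n^{-d}G_0+tR(t).
\end{equation}

The function $\Phi_N(J)=n^{-d}\log\langle\exp(2Jn^{d/2}\operatorname{Re}\varphi_0)\rangle$ is convex, even and non-negative. Since $2Jn^{d/2}|\varphi_0|\le t|\varphi_0|^2+J^2n^d/t$, it follows that
\begin{equation}
\limsup_{N\to\infty}\Phi_N(J)\le\frac{J^2}t+\frac{t^2}{2\lambda}+tR(t).
\end{equation}
Take $t=LJ$, let $J\downarrow0$, and then let $L\to\infty$. This shows that the left side is $o(J)$. Finally, $\langle\varphi_0\rangle_J$ is real by conjugation symmetry, and convexity gives
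\begin{equation}
0\le2n^{-d/2}\langle\varphi_0\rangle_J=\Phi_N'(J)\le\Phi_N(2J)/J .
\end{equation}
This proves the second statement in \eqref{nossb}.

\section{Infrared scaling in the gapless phase}\label{app:scaling}

Here we prove \eqref{eta}. In view of \eqref{lower}, it suffices to show that $\eps(p)\le Cp^\alpha$ for small $p$. We take $\lambda\le1$ small enough for Section~\ref{sec:critical} to apply and for $\mu_c>-r/2$. For $\mu\ge-r/2$ we have $b\ge1/2$. Then \eqref{equicont} and \eqref{edge} give
\begin{equation}\label{omega}
x_1\ge\tfrac12,\qquad -\omega\le(1+4\lambda)^2-1\le24\lambda .
\end{equation}

\subsubsection*{The case $r>8\zeta$: the gap vanishes}

Let
\begin{equation}
Q=\int_{[0,1]^r}G^2=\frac1\lambda\int_0^1(z_q-1)\,\dd q .
\end{equation}
We first show that $Q=\infty$ for $\mu\in[-r/2,\mu_c)$ and small $\lambda$.

Suppose that $Q<\infty$. Then $pz_p\le\int_0^pz_q\,\dd q\to0$ as $p\to0$, and \eqref{poho} and \eqref{omega} give $Q\le24/(1-\tau)$. Since $Q\ge F(y)^r/(ry)^2$ for all $y>0$, we obtain $F(y)\le Cy^{2/r}$, with $C$ depending only on $r$ and $\zeta$. Moreover $r>8\zeta\ge4\zeta+2$ implies $2\alpha/r>1$. Therefore
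\begin{equation}
\int_0^\infty\frac{F(y)^\alpha}{y^2}\,\dd y\le C_1(r,\zeta)<\infty .
\end{equation}

Fix $x\in(x_0,x_1]$ and put $v=T(x)/(x-x_0)=1+\lambda B(x)$. Using monotonicity of $T$ for $y\le x$ and concavity for $y>x$, we have $F(y)^{2\zeta}\le v(x+y)$ for all $y>0$. The probability that $Y\le y$ is at most $F(y)^d$, so
\begin{equation}
B(x)\le\E\frac1{Y(x+Y)}\le\int_0^\infty\frac{2F(y)^d}{y^2(x+y)}\,\dd y\le2C_1v .
\end{equation}
For $\lambda\le1/(4C_1)$ this yields $v\le2$, that is $\kappa/2\le\eps-x_0\le\kappa$. By the last paragraph of Section~\ref{sec:critical} we then have $\mu\ge\mu_c$, a contradiction. Hence $Q=\infty$, and in particular $x_0=0$.

\subsubsection*{The case $r>8\zeta$: the power law}

Put $L=1+16/(1-\tau)$. Since $\int_p^1z_q\,\dd q\to\infty$, inequality \eqref{poho} gives for all small $p$
\begin{equation}
4pz_p\ge\frac{1-\tau}2\int_p^1z_q\,\dd q\ge\frac{1-\tau}2(L-1)\,p\,z_{Lp},
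\end{equation}
that is $z_p\ge2z_{Lp}$.

Split the average defining $z_p$ at $Y=5x_{Lp}$. For $Y>5x_{Lp}$ we have $(x_p+Y)^{-2}\le\frac32(x_{Lp}+Y)^{-2}$. The complementary event has probability at most $F(5x_{Lp})^d$. Concavity and $T(0)=0$ give $T(5x)\le5T(x)$, so this probability is at most $(5Lp)^d$. Therefore
\begin{equation}
z_p\le\frac32z_{Lp}+\frac{\lambda(5Lp)^d}{x_p^2}\le\frac34z_p+\frac{\lambda(5Lp)^d}{x_p^2}.
\end{equation}
With $z_q=\kappa'(q)/\eps'(q)$ this says that $\kappa'(q)\le4\lambda(5Lq)^d\,\eps'(q)/\eps(q)^2$ for small $q$. Integrating over $[p,2p]$ and using $2^{2\zeta}-1\ge1$, we arrive at
\begin{equation}
\eps(p)\le4\lambda(10L)^d\,p^{\alpha}
\end{equation}
for small $p$, as required.

\subsubsection*{The case $r=4$, $\zeta=1/2$}

Now $s=\tau=1$ and $\alpha=2=2\zeta+1$. By \eqref{upper} it is enough to show that $\omega>0$ for $\mu\in[-2,\mu_c)$.

At $\mu=\mu_c$ we have $x_0=0$, and $z$ is bounded by \eqref{meanfield}. Then $H=xz^2/2$ vanishes at $x=0$, and \eqref{dH} is the equality $\dd H/\dd F=xz'+z/2$. By symmetry of the colours,
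\begin{equation}
\int_0^{x_1}xz'\,\dd F=-2\lambda\,\E[e_1X^{-3}]=-\frac12\int_0^{x_1}(z-1)\,\dd F .
\end{equation}
Hence $H(x_1)=1/2$, that is $x_1z_1^2=1$ at $\mu_c$.

Next compare two masses in $[-2,\mu_c]$, with difference $\delta b>0$ in $b$. From $\delta\eps=\delta b+\lambda\,\delta m$ and \eqref{mono} we get
\begin{equation}
\|\delta\eps\|_2^2\le\delta b\,\|\delta\eps\|_1,\qquad\text{so that}\qquad\|\delta\eps\|_1\le\|\delta\eps\|_2\le\delta b .
\end{equation}
Both values of $x_1$ lie in $[1/2,1+2\lambda]$. The averages $\E(x_1+Y)^{-1}$ and $\E(x_1+Y)^{-2}$ therefore change by at most $C(|\delta x_1|+\delta b)$, with an absolute constant $C$. Since $x_1=b+\lambda\E(x_1+Y)^{-1}$ and $z_1=1+\lambda\E(x_1+Y)^{-2}$, it follows that
\begin{equation}
\delta x_1=(1+O(\lambda))\,\delta b,\qquad\delta z_1=O(\lambda)\,\delta b .
\end{equation}
For small $\lambda$ the product $x_1z_1^2$ is thus strictly increasing in $\mu$ on $[-2,\mu_c]$. Consequently $\omega\ge1-x_1z_1^2>0$ below $\mu_c$. This completes the proof of \eqref{eta}.

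\end{document}
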